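\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{Preliminaries*}{Preliminaries}

\def\CC{{\mathbb{C}}}
\def\bA{{\mathbf{A}}}
\def\bP{{\mathbf{P}}}
\def\Gm{{\mathbf{G}_m}}
\def\Ga{{\mathbf{G}_a}}
\def\cM{{\mathcal{M}}}
\def\cL{{\mathcal{L}}}
\def\cX{{\mathcal{X}}}
\def\fS{{\mathfrak{S}}}
\def\kk{{\mathbf{k}}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\sgn{\operatorname{sgn}}

\title[Rationality of the moduli space of trivectors]{Rationality of the moduli space of trivectors in ten variables in characteristic two}
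\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $20$-dimensional moduli space $\cM$ of trivectors in ten variables, which over $\CC$ parametrizes Debarre--Voisin fourfolds. In characteristic two we show that a general trivector has a unique normal form, adapted to a decomposition of the space into five planes, and we deduce that $\cM$ is rational. Over $\CC$ we show that $\cM\times\bP^8$ is rational.
\end{abstract}

\maketitle

\section{Introduction}

Many moduli spaces are birational to the quotient of a representation by a reductive group. Such a quotient is unirational, and it is often stably rational for formal reasons. Deciding whether it is rational is much harder, especially for small representations, which have few covariants of low degree; see \cite{dolgachev} and \cite{bohning} for surveys. Here we consider the quotient
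\[
\cM\coloneqq \bP(\wedge^3V)/\!\!/\SL(V),\qquad \dim V=10,
\]
over an algebraically closed field $\kk$. Over $\CC$, Debarre and Voisin attached a hyperk\"ahler fourfold to a general point of $\cM$ \cite{dv}. O'Grady proved that their construction identifies $\cM$ birationally with the moduli space of polarized fourfolds of $K3^{[2]}$-type of degree $22$ and divisibility $2$ \cite{ogrady}.

As far as we know, the rationality of $\cM$ has not been decided over any field. We settle it in characteristic two.

\begin{theorem*}[Theorem \ref{thm_rational}]
If $\kk$ has characteristic two, then $\cM$ is a rational variety of dimension $20$.
\end{theorem*}

The main ingredient is a normal form.

\begin{theorem*}[Theorem \ref{thm_normal_form}]
Suppose that $\kk$ has characteristic two and let $\sigma\in\wedge^3V$ be general. There is a decomposition $V=U_0\oplus U_1\oplus\dots\oplus U_4$ into planes, unique up to the order of $U_1,\dots,U_4$, such that
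\[
\sigma\in\bigoplus_{1\le i\le 4}U_0\otimes\wedge^2U_i\ \oplus\bigoplus_{1\le i<j<k\le4}U_i\otimes U_j\otimes U_k .
\]
\end{theorem*}

We have not been able to decide whether $\cM$ is rational in characteristic zero. There the general arguments recalled in Section \ref{sec_review_trivectors} give the rationality of $\cM\times\bP^{45}$, and we improve this as follows.

\begin{theorem*}[Theorem \ref{thm_complex}]
If $\kk=\CC$, then $\cM\times\bP^8$ is rational.
\end{theorem*}

Characteristic two enters through the divided cube of a trivector, which singles out a hyperplane of $V$. In Section \ref{sec_normal_form} we use this hyperplane to obtain the normal form. In Section \ref{sec_rationality} we cut the space of normal forms by four equations, and we show that these equations are linear on the fibers of a suitable projection. This reduces the problem to a quotient which can be computed by hand. Section \ref{sec_complex} deals with the complex case and Section \ref{sec_open} lists some questions.

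\begin{Preliminaries*}
We write $\bP(E)$ for the space of lines in $E$, and we put $G\coloneqq\GL(V)$. Since $\SL(V)$ has no nontrivial characters, $\kk(\cM)=\kk(\wedge^3V)^G$. The \emph{support} of an element of $\wedge^rE$ is the smallest subspace $E'\subset E$ such that the element lies in $\wedge^rE'$. Whenever indices $l,m$ appear along with $j,k$, it is understood that $\{j,k,l,m\}=\{1,2,3,4\}$.
\end{Preliminaries*}

\subsection{Review: Rationality of fields of invariants}
\label{sec_review_tools}

We will use three standard facts (see \cite{dolgachev}, \cite{bohning}, \cite{cts}).

\begin{itemize}
\item \emph{Slices.} Let $\Gamma'\subset\Gamma$ be smooth linear algebraic groups, $X$ an integral $\Gamma$-variety and $Y\subset X$ an integral $\Gamma'$-stable subvariety. If $\Gamma\times^{\Gamma'}Y\to X$ is birational, then $\kk(X)^\Gamma\cong\kk(Y)^{\Gamma'}$.
\item \emph{Galois descent.} If a finite group acts faithfully on a field $F$ and semilinearly on an $F$-vector space, then this space has a basis of invariant vectors.
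\item \emph{The no-name lemma.} Let a complex linear algebraic group $\Gamma$ act generically freely on $X$, and let $Y\to X$ be an equivariant affine bundle of rank $r$. Then $\CC(Y)^\Gamma$ is purely transcendental of degree $r$ over $\CC(X)^\Gamma$.
\end{itemize}

In Section \ref{sec_covariant} we parametrize a fiber of a covariant by projecting it from a space of vectors of high weight. This technique is due to Shepherd-Barron, who used it for moduli of plane curves \cite{sb}.

\subsection{Review of trivectors in ten variables}
\label{sec_review_trivectors}

In this subsection $\kk=\CC$. The stabilizer in $\PGL(V)$ of a general point of $\bP(\wedge^3V)$ is trivial; this is part of the classification of generic stabilizers in \cite{gl}. Equivalently, $G/\mu_3$ acts generically freely on $\wedge^3V$.

It follows that $\bP(V^\vee)\times\wedge^3V$ descends to a Severi--Brauer variety of dimension $9$ over $K\coloneqq\CC(\cM)$. Its Brauer class is killed by $10$. It is also killed by $3$, because $\mathcal O(3)$ descends. So this variety is $\bP^9_K$, and the quotient of $\wedge^3V$ by a Borel subgroup of $G$ is birational to the product of $\cM$ with the variety of complete flags. That quotient is rational by a theorem of Miyata \cite{miyata}, hence so is $\cM\times\bP^{45}$.

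A line $\bP(\Lambda)\subset\bP(V^\vee)$ is \emph{singular} for $\sigma$ if $\sigma(\Lambda,\Lambda,\cdot)=0$. The singular lines of a general trivector form a congruence of order one, which is studied in \cite{dfmr}. In these terms, our normal form comes from the fact that in characteristic two one singular line is distinguished.

\section{A normal form in characteristic two}
\label{sec_normal_form}

\subsection{The space of normal forms}
\label{sec_slice}

For the moment the characteristic is arbitrary. Fix a decomposition $V=U_0\oplus\dots\oplus U_4$ into planes and put $W\coloneqq U_1\oplus\dots\oplus U_4$. For $1\le i\le4$ choose a basis $e_i,f_i$ of $U_i$ and put $\omega_i\coloneqq e_i\wedge f_i$. Consider the groups
\[
H\coloneqq\GL(U_0)\times\Bigl(\prod_{i=1}^4\GL(U_i)\rtimes\fS_4\Bigr)\ \subset\ G_W\coloneqq\GL(U_0)\times\GL(W)\ \subset\ G,
\]
where $\fS_4$ permutes $U_1,\dots,U_4$. The following subspaces of $\wedge^3V$ are $H$-stable (all indices run from $1$ to $4$):
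\[
A\coloneqq\bigoplus_iU_0\otimes\wedge^2U_i,\qquad
R\coloneqq\bigoplus_k\bigotimes_{j\ne k}U_j,\qquad
N\coloneqq\bigoplus_{i\ne j}\wedge^2U_i\otimes U_j .
\]
They have dimensions $8$, $32$ and $24$, and $\wedge^3W=R\oplus N$. The space of normal forms is $S\coloneqq A\oplus R$. We write its elements as
\[
s=a+\rho,\qquad a=\sum_i\ell_i\wedge\omega_i,\qquad\rho=\sum_k\rho_k,
\]
with $\ell_i\in U_0$ and $\rho_k\in\bigotimes_{j\ne k}U_j$. Let $A^\circ\subset A$ be the open subset where the $\ell_i$ are pairwise linearly independent.

\begin{lemma}
\label{lem_pencil}
Let $a\in A^\circ$.
\begin{enumerate}
\item If $g\in G_W$ and $ga\in A^\circ$, then $g\in H$.
\item If $\xi\in\bigoplus_{1\le i\ne j\le4}\Hom(U_i,U_j)\subset\mathfrak{gl}(W)$ and $\xi a\in A$, then $\xi=0$.
\item The map $\Hom(U_0,W)\to N$, $\varphi\mapsto\sum_i\varphi(\ell_i)\wedge\omega_i$, is injective.
\end{enumerate}
In particular, $G_W\times^HA^\circ\to U_0\otimes\wedge^2W$ is an open immersion.
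\end{lemma}

\begin{proof}
View $a$ as the pencil of bivectors $\sum_i\lambda(\ell_i)\omega_i$, with $[\lambda]\in\bP(U_0^\vee)$. Exactly four members of this pencil are degenerate, and their supports are the spaces $\bigoplus_{j\ne i}U_j\subset W$. The triple intersections of these supports are $U_1,\dots,U_4$. This proves (1).

Write $\xi=\sum\xi_{ij}$ with $\xi_{ij}\in\Hom(U_i,U_j)$. The component of $\xi a$ in $U_0\otimes U_i\otimes U_j$ is $\ell_i\wedge\xi_{ij}\omega_i+\ell_j\wedge\xi_{ji}\omega_j$. If it vanishes, then the independence of $\ell_i$ and $\ell_j$ gives
\[
0=\xi_{ij}\omega_i=\xi_{ij}(e_i)\wedge f_i+e_i\wedge\xi_{ij}(f_i),
\]
so $\xi_{ij}=0$. This proves (2).

If $\varphi$ is in the kernel of the map in (3), then $\varphi(\ell_i)\in U_i$ for all $i$. Since $\ell_1,\ell_2$ span $U_0$, the image of $\varphi$ lies in $U_1\oplus U_2$. For the same reason it lies in $U_3\oplus U_4$. Hence $\varphi=0$.

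Finally, $G_W\times^HA^\circ$ and $U_0\otimes\wedge^2W$ are both smooth of dimension $56$. The map between them is injective by (1) and \'etale by (2).
\end{proof}

\subsubsection{Digression: divided powers of trivectors}

For the rest of this section $\kk$ has characteristic two, so that the exterior algebra $\wedge V$ is commutative. Divided powers in exterior algebras are classical (see for instance \cite{revoy}). We include the short argument for the case we need.

\begin{lemma}
\label{lem_exp}
There is a unique group homomorphism $\exp\colon\wedge^3V\to(\wedge V)^\times$ such that $\exp(u\wedge v\wedge w)=1+u\wedge v\wedge w$ for all $u,v,w\in V$. It is $G$-equivariant, and the component $\sigma^{[r]}\in\wedge^{3r}V$ of $\exp(\sigma)$ is a homogeneous polynomial of degree $r$ in $\sigma$.
\end{lemma}

\begin{proof}
The group $(\wedge V)^\times$ is abelian, and
\[
(1+u\wedge v\wedge w)(1+u'\wedge v\wedge w)=1+(u+u')\wedge v\wedge w .
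\]
So the map $(u,v,w)\mapsto1+u\wedge v\wedge w$ is a homomorphism in each variable. It is unchanged when a scalar is moved from one variable to another, and it takes the value $1$ when two variables coincide. It therefore factors through the additive group of $\wedge^3V$. Uniqueness is clear and implies equivariance. If $\sigma=\sum_Ic_I\epsilon_I$ in a monomial basis $(\epsilon_I)$, then $\exp(\sigma)=\prod_I(1+c_I\epsilon_I)$, which gives the last assertion.
\end{proof}

\subsection{Existence and uniqueness of the normal form}

If $\sigma^{[3]}\in\wedge^9V$ is nonzero, its support is a hyperplane $V_9\subset V$. The image of $\sigma$ in
\[
\wedge^3V/\wedge^3V_9\cong(V/V_9)\otimes\wedge^2V_9
\]
is then a bivector of $V_9$, well defined up to a scalar. Let $\Omega\subset\wedge^3V$ be the $G$-stable open subset where $\sigma^{[3]}\ne0$ and this bivector has rank $8$. Taking the support of the bivector gives a $G$-equivariant morphism
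\[
\psi\colon\Omega\to\Gr(8,V).
\]
Put $S^\circ\coloneqq\Omega\cap(A^\circ\times R)$.

\begin{lemma}
\label{lem_psi}
The open subset $S^\circ\subset S$ is nonempty, and $\psi(s)=[W]$ for all $s\in S^\circ$.
\end{lemma}

\begin{proof}
For $s\in S$ we have $\exp(s)=\prod_i(1+\ell_i\wedge\omega_i)\prod_k\exp(\rho_k)$. A nonzero term of degree $9$ in this product has degree $1$ or $2$ in $U_0$.

The terms of degree $2$ in $U_0$ are of the form $\ell_i\wedge\omega_i\wedge\ell_j\wedge\omega_j\wedge\rho_k$ with $i\ne j$. They vanish, because $\omega_i\wedge\rho_k=0$ unless $k=i$. For the same reason, the only terms of degree $1$ in $U_0$ that can be nonzero are the $\ell_i\wedge\omega_i\wedge\rho_i^{[2]}$. Write $\rho_i^{[2]}=q_i\bigwedge_{j\ne i}\omega_j$. Then
\[
s^{[3]}=\ell\wedge\omega_1\wedge\omega_2\wedge\omega_3\wedge\omega_4,\qquad\text{where }\ell\coloneqq\sum_iq_i\ell_i .
\]
If $\ell\ne0$, then $V_9=\kk\ell\oplus W$. The associated bivector is $\sum_i\bar\ell_i\otimes\omega_i$, where $\bar\ell_i$ is the class of $\ell_i$ in $U_0/\kk\ell$. It has rank $8$ exactly when no $\bar\ell_i$ vanishes, and then its support is $W$.

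The scalars $q_i$ can be prescribed arbitrarily, by taking $\rho_i=\bigwedge_{j\ne i}f_j+q_i\bigwedge_{j\ne i}e_j$. So for $a\in A^\circ$ the vector $\ell$ can be any element of $U_0$, and $S^\circ$ is nonempty.
\end{proof}

\begin{theorem}
\label{thm_normal_form}
In characteristic two, the map $G\times^HS^\circ\to\wedge^3V$ is an open immersion. In particular $\kk(\cM)\cong\kk(S)^H$.
\end{theorem}

\begin{proof}
The source is smooth of dimension $(100-20)+40=120=\dim\wedge^3V$. So it is enough to show that the map is injective on points and on tangent vectors.

Suppose that $gs=s'$ with $g\in G$ and $s,s'\in S^\circ$. Applying $\psi$ and using Lemma \ref{lem_psi}, we get $gW=W$. Let $h\in\GL(V/W)\times\GL(W)=G_W$ be the element induced by $g$. Reducing the equality $gs=s'$ modulo $\wedge^3W$ gives $ha=a'$, so $h\in H$ by Lemma \ref{lem_pencil}(1). Now $h^{-1}g=1+\varphi$ with $\varphi\in\Hom(U_0,W)$, and
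\[
h^{-1}s'-s=\sum_i\varphi(\ell_i)\wedge\omega_i .
\]
The left side lies in $S$ and the right side lies in $N$, so both vanish. By Lemma \ref{lem_pencil}(3) we get $\varphi=0$, that is $g\in H$. This proves injectivity on points.

By equivariance, it suffices to consider tangent vectors at a point $(1,s)$. Such a vector is a pair $(\xi,\dot s)$ with $\xi\in\bigoplus_{0\le i\ne j\le4}\Hom(U_i,U_j)$ and $\dot s\in S$. Suppose that its image $\xi s+\dot s$ is zero. Since $\psi$ is constant on $S^\circ$, we have $d\psi(\dot s)=0$. Since $\psi$ is equivariant, $d\psi(\xi s)$ is the component of $\xi$ in $\Hom(W,V/W)$. This component therefore vanishes, and $\xi=\xi'+\varphi$ with $\xi'\in\mathfrak{gl}(W)$ and $\varphi\in\Hom(U_0,W)$.

Reducing modulo $\wedge^3W$ we find $\xi'a\in A$, so $\xi'=0$ by Lemma \ref{lem_pencil}(2). Then $\sum_i\varphi(\ell_i)\wedge\omega_i+\dot s=0$, and as above $\varphi=0$ and $\dot s=0$.
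\end{proof}

\section{Rationality of \texorpdfstring{$\cM$}{M} in characteristic two}
\label{sec_rationality}

Let $B\subset H$ be the stabilizer of the point $o\coloneqq([e_1],\dots,[e_4])$ of $\prod_{j=1}^4\bP(U_j)$. Let $L\subset R$ be the span of the four trivectors $\bigwedge_{j\ne k}e_j$. This subspace is $B$-stable. We first prove that $\kk(S/L)^B$ is rational, and then that it is isomorphic to $\kk(S)^H$.

\subsection{The quotient of \texorpdfstring{$S/L$}{S/L} by \texorpdfstring{$B$}{B}}

This step will also be used over $\CC$, so here we only assume that the characteristic is not three.

Let $n_j$ be the derivation of $\wedge V$ which sends $f_j$ to $e_j$ and kills $e_j$ and the other four planes. Put $\phi_k\coloneqq(-1)^{k-1}\bigwedge_{j\ne k}f_j$, with the factors in increasing order. We define coordinates on $R$ by
\begin{equation}
\label{eq_coordinates}
\rho_k=z_k\phi_k+\sum_{j\ne k}y_{kj}\,n_j\phi_k+\sum_{j\ne k}x_{kj}\,n_ln_m\phi_k+t_k\Bigl(\prod_{j\ne k}n_j\Bigr)\phi_k .
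\end{equation}
Thus $S/L$ has coordinates $(\ell_i,z_k,y_{kj},x_{kj})$.

We let $\pi\in\fS_4$ act trivially on $U_0$, and on $W$ by $e_j\mapsto\sgn(\pi)e_{\pi(j)}$ and $f_j\mapsto\sgn(\pi)f_{\pi(j)}$. Then $\pi\omega_i=\omega_{\pi(i)}$ and $\pi\phi_k=\phi_{\pi(k)}$. So $\fS_4\subset B$ acts on all the coordinates by permuting their indices.

\begin{proposition}
\label{prop_B}
The field $\kk(S/L)^B$ is purely transcendental of degree $20$ over $\kk$. The stabilizer in $B$ of a general point of $S/L$ is the group $\mu_3$ of scalars.
\end{proposition}

\begin{proof}
Let $T\cong\Gm^4$ be the torus which rescales the $e_j$ and fixes the $f_j$. The group $B$ is the semidirect product of a normal subgroup $\Ga^4\times\Gm^4$ with
\[
B'\coloneqq\GL(U_0)\times(T\rtimes\fS_4).
\]
Here $(\tau_j)\in\Ga^4$ acts by $f_j\mapsto f_j+\tau_je_j$, and $(b_j)\in\Gm^4$ acts on $U_j$ by the scalar $b_j$.

We work on the open subset where no $z_k$ vanishes. The element $(\tau_j)$ fixes the $z_k$ and adds $3\tau_j$ to $\sum_{k\ne j}y_{kj}/z_k$. The element $(b_j)$ fixes the ratios $y_{kj}/z_k$ and multiplies $z_k$ by $\prod_{j\ne k}b_j$. The latter formula defines an \'etale isogeny of $\Gm^4$ whose kernel is the diagonal $\mu_3$. Consider the $B'$-stable subvariety
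\[
Y\coloneqq\Bigl\{z_k=1\text{ for all }k,\quad\sum_{k\ne j}y_{kj}=0\text{ for all }j\Bigr\}\subset S/L .
\]
By the above, $\Ga^4\times\Gm^4\times Y\to S/L$ is a $\mu_3$-torsor over our open subset. Hence $B\times^{B'\times\mu_3}Y\to S/L$ is an open immersion. An element $b\in\mu_3\subset\Gm^4$ acts on $Y$ as the scalar $b^2\in\GL(U_0)$ does. We conclude that $\kk(S/L)^B\cong\kk(Y)^{B'}$.

An element $(c_j)\in T$ multiplies $\ell_j$ and $y_{kj}$ by $c_j$, and it multiplies $x_{kj}$ by $c_lc_m$. For each $j$, the three coordinates $y_{kj}$ have sum zero, so they define a point of a projective line. Let $F$ be the function field of the product of these four lines. The group $\fS_4$ permutes the lines, so it acts faithfully on $F$. For each $j$ let $y_j$ be one of the $y_{kj}$. Then $\kk(Y)^T$ is freely generated over $F$ by the twelve functions $x_{kj}/(y_ly_m)$ and by the eight coordinates of the four vectors $\ell_j/y_j$.

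The $F$-span of the twelve functions is $\fS_4$-stable, and so is the $F$-span of the four $U_0$-valued functions $\ell_j/y_j$. By Galois descent these spans have invariant bases $x'_1,\dots,x'_{12}$ and $\ell'_1,\dots,\ell'_4$. Therefore $\kk(Y)^{B'}$ is freely generated over $F^{\fS_4}$ by sixteen elements: the $x'_i$, and the four coordinates of $\ell'_3,\ell'_4$ in the basis $\ell'_1,\ell'_2$.

It remains to see that $F^{\fS_4}$ becomes rational after adjoining four variables. By Galois descent the resulting field is $F(u_1,\dots,u_4)^{\fS_4}$, where $\fS_4$ permutes the variables $u_i$. Put
\[
w_j\coloneqq\frac{\sum_{k\ne j}u_k^2\,y_{kj}}{\sum_{k\ne j}u_k\,y_{kj}} .
\]
Since a Vandermonde matrix is invertible, $w_j$ is a coordinate on the $j$-th line over $\kk(u_1,\dots,u_4)$. So $F(u_1,\dots,u_4)=\kk(u_1,\dots,u_4,w_1,\dots,w_4)$, and $\fS_4$ permutes the $w_j$. By Galois descent again, the invariant field is purely transcendental over $\kk(u_1,\dots,u_4)^{\fS_4}$, which is rational.

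Finally, suppose that an element of $B'\times\mu_3$ fixes a general point of $Y$. Looking at the $y_{kj}$, we see that its component in $T\rtimes\fS_4$ is trivial. Looking at the $\ell_i$, we see that its components $g\in\GL(U_0)$ and $b\in\mu_3$ satisfy $g=b^{-2}=b$. So it is the scalar $b$.
\end{proof}

\subsection{A covariant of normal forms}
\label{sec_covariant}

We return to characteristic two. Fix a nonzero alternating form $\langle\cdot,\cdot\rangle$ on each plane $U_i$, with $\langle e_i,f_i\rangle=1$ for $i\ge1$. These forms are symmetric, so no signs will appear. Put
\[
p_{jk}\coloneqq\langle\ell_j,\ell_k\rangle\langle\ell_l,\ell_m\rangle .
\]
The Pl\"ucker relation reads $p_{jk}+p_{jl}+p_{jm}=0$.

Fix $j$. Each of the three tensors $\rho_k,\rho_l,\rho_m$ has a factor $U_j$, and each of the planes $U_k,U_l,U_m$ occurs in exactly two of them. Contracting along $U_k$, $U_l$ and $U_m$ gives an element of $U_j^{\otimes3}$. If we further contract the two factors $U_j$ coming from $\rho_l$ and $\rho_m$, we obtain a vector $v_{jk}\in U_j$. We define
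\[
v_j\coloneqq\sum_{k\ne j}p_{jk}\,v_{jk}\ \in U_j .
\]
Each summand is linear in each $\ell_i$, and uses two contractions in $U_0$ and one in each of the other planes. So $v_j\colon S\to U_j$ is equivariant for $\prod_{i=0}^4\GL(U_i)$ up to a character. Moreover $\fS_4$ permutes the $v_j$. On the open subset $S'\subset S$ where no $v_j$ vanishes, we thus get an $H$-equivariant morphism
\[
v\colon S'\to\prod_{j=1}^4\bP(U_j)=H/B .
\]
Let $Z\coloneqq v^{-1}(o)$. If $\Phi_j$ denotes the coefficient of $f_j$ in $v_j$, then $Z$ is defined in $S'$ by the equations $\Phi_1=\dots=\Phi_4=0$.

Let us make these equations explicit. With $j$ still fixed, write $\rho_k=e_j\otimes P_k+f_j\otimes Q_k$ for $k\ne j$, where $P_k,Q_k\in U_l\otimes U_m$. Denote by $[\cdot,\cdot,\cdot]$ the contraction along $U_k$, $U_l$ and $U_m$, and put
\[
c_{jk}\coloneqq[P_k,Q_l,Q_m],\qquad d_{jk}\coloneqq[Q_k,P_l,P_m].
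\]
Then $v_{jk}=(d_{jl}+d_{jm})e_j+(c_{jl}+c_{jm})f_j$, and the Pl\"ucker relation gives
\begin{equation}
\label{eq_v}
v_j=\Bigl(\sum_{k\ne j}p_{jk}d_{jk}\Bigr)e_j+\Phi_jf_j,\qquad\Phi_j=\sum_{k\ne j}p_{jk}c_{jk}.
\end{equation}

\begin{lemma}
\label{lem_linear}
The equations $\Phi_j$ are affine linear on the fibers of $S\to S/L$. More precisely, in the coordinates \eqref{eq_coordinates} we have $\Phi_j=\Phi_j|_{t=0}+\sum_kM_{jk}t_k$, where $M_{jj}=0$ and
\[
M_{jk}=p_{jk}\,(y_{lk}z_m+y_{mk}z_l)\qquad\text{for }j\ne k .
\]
\end{lemma}

\begin{proof}
The tensors $Q_k,Q_l,Q_m$ do not involve the coordinates $t$, and $P_k$ involves them only through the term $t_k\,e_l\otimes e_m$. So $c_{jk}$ is affine linear in $t$, with linear part $t_k[e_l\otimes e_m,Q_l,Q_m]$. Contracting $Q_l$ with $e_m$ gives $y_{lk}e_k+z_lf_k$. Contracting $Q_m$ with $e_l$ gives $y_{mk}e_k+z_mf_k$. The pairing of these two vectors is $y_{lk}z_m+y_{mk}z_l$.
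\end{proof}

\begin{lemma}
\label{lem_point}
There is a point of $S$ at which $\Phi_1=\dots=\Phi_4=0$, $\det M\ne0$ and $v_1\ne0$.
\end{lemma}

\begin{proof}
Take any $a\in A^\circ$ and put
\[
\alpha\coloneqq p_{12}=p_{34},\qquad\beta\coloneqq p_{13}=p_{24},\qquad\gamma\coloneqq p_{14}=p_{23}.
\]
These scalars are nonzero, and $\alpha+\beta=\gamma$. Omitting tensor signs, let
\begin{align*}
\rho_1&=f_2f_3f_4+f_2f_3e_4+f_2e_3e_4+t_1e_2e_3e_4,&
\rho_2&=f_1f_3f_4+f_1e_3f_4+e_1f_3e_4,\\
\rho_3&=f_1f_2f_4+f_1e_2f_4,&
\rho_4&=f_1f_2f_3+e_1f_2f_3+t_4e_1e_2e_3 .
\end{align*}
All the $z_k$ equal $1$, and the nonzero $y_{kj}$ are $y_{14}=y_{23}=y_{32}=y_{41}=1$. Lemma \ref{lem_linear} and the definition of the $c_{jk}$ give
\[
M=\begin{pmatrix}0&\alpha&\beta&0\\ \alpha&0&0&\beta\\ \beta&0&0&\alpha\\0&\beta&\alpha&0\end{pmatrix},
\qquad
(c_{jk})=\begin{pmatrix}\cdot&0&0&0\\t_1&\cdot&1&t_4\\t_1&0&\cdot&t_4\\0&0&0&\cdot\end{pmatrix}.
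\]
So $\det M=(\alpha^2+\beta^2)^2=\gamma^4\ne0$, and by \eqref{eq_v}
\[
\Phi_1=\Phi_4=0,\qquad\Phi_2=\alpha t_1+\gamma+\beta t_4,\qquad\Phi_3=\beta t_1+\alpha t_4 .
\]
All four vanish for $t_1=\alpha/\gamma$ and $t_4=\beta/\gamma$. For $j=1$ we have $P_3=0$, so $d_{12}=d_{14}=0$, while
\[
d_{13}=\bigl[(f_2+e_2)f_4,\ f_3e_4,\ f_2f_3+t_4e_2e_3\bigr]=t_4 .
\]
Hence $v_1=(\beta^2/\gamma)\,e_1\ne0$.
\end{proof}

\begin{proposition}
\label{prop_projection}
The scheme $Z$ is integral, and the projection $Z\to S/L$ is birational. Consequently $\kk(S)^H\cong\kk(S/L)^B$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset S$ be the locally closed subscheme where $\Phi_1=\dots=\Phi_4=0$ and $\det M\ne0$. By Lemma \ref{lem_linear} it projects isomorphically onto the open subset $\{\det M\ne0\}$ of $S/L$. By Lemma \ref{lem_point} it is nonempty, hence integral, and $v_1$ does not vanish identically on it. Since $\Gamma$ is $\fS_4$-stable, the same holds for every $v_j$. So $\Gamma\cap S'$ is a dense open subset of $\Gamma$ and a nonempty open subset of $Z$.

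By equivariance $S'\cong H\times^BZ$. The unipotent group opposite to $\Ga^4$ acts simply transitively on an open neighbourhood of $o$, and the preimage of this neighbourhood in $S'$ is isomorphic to $\bA^4\times Z$. This preimage is open in $S$, so $Z$ is integral. Hence $\Gamma\cap S'$ is dense in $Z$, and the $B$-equivariant map $Z\to S/L$ is birational. We get $\kk(S)^H\cong\kk(Z)^B\cong\kk(S/L)^B$.
\end{proof}

\begin{theorem}
\label{thm_rational}
If $\kk$ has characteristic two, then $\cM$ is a rational variety of dimension $20$.
\end{theorem}

\begin{proof}
Theorem \ref{thm_normal_form} and Proposition \ref{prop_projection} give $\kk(\cM)\cong\kk(S)^H\cong\kk(S/L)^B$. The last field is purely transcendental of degree $20$ by Proposition \ref{prop_B}.
\end{proof}

\section{Rationality of \texorpdfstring{$\cM\times\bP^8$ over $\CC$}{M x P8 over C}}
\label{sec_complex}

Over $\CC$ the divided cube is not available, so we use all singular lines at once. Consider the incidence variety
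\[
\cX\coloneqq\{([V_8],\sigma)\in\Gr(8,V)\times\wedge^3V\mid\sigma(V_8^\perp,V_8^\perp,\cdot)=0\}.
\]
It is the vector bundle $G\times^PE$, where $P=\Hom(U_0,W)\rtimes G_W$ is the stabilizer of $W$ and $E\coloneqq(U_0\otimes\wedge^2W)\oplus\wedge^3W$. We compute $\CC(\cX)^G$ in two ways.

\begin{lemma}
\label{lem_congruence}
The field $\CC(\cX)^G$ is purely transcendental of degree $8$ over $K=\CC(\cM)$.
\end{lemma}

\begin{proof}
Let $\cX'\to\cX$ be the $\bP^1$-bundle of points $[\lambda]\in\bP(V_8^\perp)$. For a general pair $([\lambda],\sigma)\in\bP(V^\vee)\times\wedge^3V$, the alternating form $\sigma(\lambda,\cdot,\cdot)$ has rank $8$. Indeed, its kernel contains $\lambda$, and the rank is $8$ when $\sigma\in A^\circ$ and $\lambda\in W^\perp$ is general. The kernel then defines the only singular line through $[\lambda]$. Since $\cX'$ is irreducible, the map $\cX'\to\bP(V^\vee)\times\wedge^3V$ is birational.

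We now descend to $K$ as in Section \ref{sec_review_trivectors}. We find that $\CC(\cX)^G$ is the function field of a $K$-variety $X$ parametrizing lines in $\bP^9_K$, whose universal line maps birationally onto $\bP^9_K$. Intersecting these lines with a general $K$-hyperplane gives a birational map $X\dashrightarrow\bP^8_K$.
\end{proof}

\begin{lemma}
\label{lem_second_projection}
The field $\CC(\cX)^G$ is purely transcendental of degree $8$ over $\CC(S/L)^B$.
\end{lemma}

\begin{proof}
We have $\CC(\cX)^G=\CC(E)^P$. By the last assertion of Lemma \ref{lem_pencil}, this is the field of invariants of $\Hom(U_0,W)\rtimes H$ acting on $A^\circ\times R\times N$.

The group $\Hom(U_0,W)$ acts by translations on $N$, through the injection of Lemma \ref{lem_pencil}(3). The quotient is the vector bundle $\bigoplus_{j=1}^4\cL_j\otimes U_j$ over $A^\circ\times R$, where the line bundle $\cL_j$ is the cokernel of
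\[
U_0^\vee\to\bigoplus_{i\ne j}\wedge^2U_i,\qquad\lambda\mapsto\sum_{i\ne j}\lambda(\ell_i)\,\omega_i .
\]
On the open subset where its four components are nonzero, this bundle maps $H$-equivariantly to $\prod_j\bP(U_j)=H/B$. The fiber over $o$ is a dense open subset of the total space $Z'$ of $\bigoplus_j\cL_j\otimes e_j$. Hence $\CC(\cX)^G\cong\CC(Z')^B$.

The projection $Z'\to A^\circ\times R/L$ is a $B/\mu_3$-equivariant affine bundle of rank $4+4=8$. By Proposition \ref{prop_B}, the group $B/\mu_3$ acts generically freely on the base. We conclude by the no-name lemma.
\end{proof}

\begin{theorem}
\label{thm_complex}
If $\kk=\CC$, then $\cM\times\bP^8$ is rational.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_congruence} the function field of $\cM\times\bP^8$ is isomorphic to $\CC(\cX)^G$. This field is rational by Lemma \ref{lem_second_projection} and Proposition \ref{prop_B}.
\end{proof}

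\section{Open questions}
\label{sec_open}

Rationality need not lift from positive characteristic, so Theorem \ref{thm_rational} leaves the complex case open.

\begin{question}
Is the moduli space of complex Debarre--Voisin fourfolds rational?
\end{question}

Lemmas \ref{lem_congruence} and \ref{lem_second_projection} exhibit two fibrations of the same $28$-dimensional variety, one over $\cM$ and one over a rational base. Both have rational generic fiber of dimension $8$. A common rational section of the two fibrations would give a positive answer.

The map $G\times^HS\to\wedge^3V$ is defined in every characteristic, and its source and target have the same dimension. It would be interesting to know its degree over $\CC$, that is, the number of normal forms of a general complex trivector, and to interpret these normal forms on the associated hyperk\"ahler fourfold.

Finally, in characteristic two the divided power $\sigma^{[r]}$ of a general trivector in $3r+1$ variables defines a hyperplane for every $r$. One may ask whether the corresponding moduli spaces are rational for $r\ge4$ as well.

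\end{document}
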